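\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[Graph manifolds as ends]
{Graph manifolds as negatively curved ends by a conformal change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed $3$-manifold glued from Seifert fibered pieces with hyperbolic bases. We give a short construction of a complete, eventually warped cusp metric of bounded negative curvature on $\R\times M$. Fujiwara and Shioya obtained such a metric when the gluing maps are isometries; here they are arbitrary.

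The metric comes from a single conformal change of a small perturbation of $\HH^2\times\HH^2$. By Ontaneda's theorem, $M$ is then an end of a complete $4$-manifold of finite volume with $-1\le K<0$.
\end{abstract}

\maketitle

\section{Introduction and main theorem}

\subsection{Ends of manifolds of negative curvature}

A complete, non-compact Riemannian manifold of finite volume with sectional curvature $-1\le K<0$ is the interior of a compact manifold \cite{BGS}. The boundary components of the latter are its \emph{ends}. Among the closed manifolds known to occur in this way are infranilmanifolds \cite{O}, certain circle bundles over hyperbolic manifolds \cite{F}, and $3$-dimensional Sol manifolds \cite{NP}.

Abresch and Schroeder \cite{AS} found ends that are non-geometric graph manifolds. Fujiwara and Shioya \cite{FS} extended this to all graph manifolds whose pieces have the geometry of $\HH^2\times\R$ and are glued by isometries. We give a simpler proof of their theorem, in which the condition on the gluing plays no role.

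\subsection{Eventually warped cusp metrics}

All metrics below are $C^\infty$. Let $M$ be a closed manifold. A metric on $\R\times M$ is an \emph{eventually warped cusp metric} if $(-\infty,0]\times M$ has finite volume and, for some $D>0$ and some metric $g_M$ on $M$, it equals $dr^2+e^{2r}g_M$ on $[D,\infty)\times M$. Such metrics produce ends by the following result, which we use only for Corollary \ref{cor}.

\begin{thm}[Ontaneda \cite{O}; see \cite{B} and {\cite[Theorem 1.1]{FS}}]\label{ont}
Let $M$ be a closed $3$-manifold. Suppose that $\R\times M$ has a complete, eventually warped cusp metric with $C\le K<0$ for a constant $C$. Then $M\sqcup M$ is the boundary of a compact connected manifold whose interior has a complete metric of finite volume with $-1\le K<0$.
\end{thm}

\subsection{Graph manifolds}

By a \emph{piece} we mean a compact connected Seifert fibered space, in the sense of \cite[\S3]{S}, whose base orbifold has negative Euler characteristic. Singular fibers and Klein bottle boundaries are allowed, and nothing is assumed orientable.

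Let $P$ be a finite disjoint union of pieces and $\iota$ a smooth involution of $\partial P$ without fixed points. Identifying $w$ with $\iota(w)$ gives a closed manifold $P/\iota$. Any gluing of the boundary components in pairs by diffeomorphisms is of this form.

\begin{thm}\label{main}
Let $M=P/\iota$ be connected. Then $\R\times M$ has a complete, eventually warped cusp metric whose sectional curvature satisfies $C\le K<0$ for some constant $C<0$.
\end{thm}

The main theorem of Fujiwara and Shioya \cite[Theorem 1.2]{FS} is the case in which $\iota$ is an isometry for metrics of type $\HH^2\times\R$ on the pieces. Multiplying the metric by a constant gives $C=-1$, and replaces the warping function $e^r$ by $e^{cr}$ for some $c>0$. Theorems \ref{ont} and \ref{main} give:

\begin{cor}\label{cor}
For $M$ as in Theorem \ref{main}, there is a complete $4$-manifold of finite volume with $-1\le K<0$ that has two ends, each diffeomorphic to $M$.
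\end{cor}

This applies to Leeb's graph manifolds that admit no metric of non-positive curvature \cite{L}, and so answers the question about them in \cite[\S4.2]{FS}.

\subsection{Earlier constructions}

The approach through Theorem \ref{ont} is that of \cite{O,NP,B,FS}. Our metric is related to earlier ones as follows.

Away from the cusps of the pieces, our model reduces in the $\HH^2\times\R$ case to $dr^2+(1+e^r)^2g_{hyp}+e^{2r}dz^2$, a warped metric of the kind used in \cite{F,FS}. Nguyen Phan's Sol cusp \cite{NP} is another negatively curved modification of $\HH^2\times\HH^2$. The gluing in Step 3 below imitates the end of a product of two cusped surfaces, which is a graph manifold (see \cite{AP}), and the crossings in \cite{AS}.

Making the curvature of a connection negligible by shrinking the fibers is standard in collapsing theory \cite{CG}. Lemma \ref{warp} is the slow interpolation of Farrell and Jones \cite{FJ}, written for conformally compact metrics \cite{M}. The proof of Theorem \ref{main} uses no result of \cite{FS}.

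\section{Proof of Theorem \ref{main}}

\subsection{Geometric idea}

Take a piece $\Sigma\times S^1$, where $\Sigma$ has cusps $dt^2+e^{2t}dx^2$, and replace the circle by the surface $ds^2+e^{2s}dz^2$. Over a cusp of $\Sigma$ we then have a product of two cusps. If the gluing map exchanges $x$ and $z$, the exchange of these two factors is an isometry between \emph{open} subsets of adjacent pieces. So the pieces fit together with no smoothing. For a general gluing map, we first tilt the form $dz$ over a compact part of $\Sigma$. This changes the curvature by only $O(e^s)$.

The resulting metric $G$ is close to that of $\HH^2\times\HH^2$. The function $e^{s+t}$ is invariant under the exchange, and a constant multiple of it extends to a function $v$ that is nearly convex. Passing to $(1-v)^{-2}G$ makes the curvature negative and, at the same time, opens the hypersurface $\{v=1\}\cong M$ into an expanding end.

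\subsection{Metric construction}

For smooth functions $a(t)$ and $b(t)$, consider on $\R^4$
\begin{equation}\label{model}
G=dt^2+e^{2t}dx^2+ds^2+e^{2s}\bigl(dz+a(t)\,dx\bigr)^2,
\qquad v=e^{s+b(t)}.
\end{equation}
Put $u=1-v$ and $\mu=a'(t)e^{s-t}$. Our metric is
\[
g=u^{-2}G\qquad\text{on }\{v<1\}.
\]
We use the conformal change formula (see \cite[1.159]{Be}): for any metric $G$, positive function $u$ and tangent plane $\sigma$,
\begin{equation}\label{conf}
K_{u^{-2}G}(\sigma)=u^2K_G(\sigma)+u\tr_\sigma\nabla^2u-|du|^2 .
\end{equation}
The right side is computed with $G$, and $\tr_\sigma$ denotes the trace of the restriction to $\sigma$.

\subsection{Properties of $g$}

\begin{prop}\label{local}
There is an absolute constant $\epsilon>0$ such that $-3\le K_g<0$ at every point where
\begin{equation}\label{hyp}
v<1,\qquad 0\le b'\le1,\qquad |b''|\le\epsilon,\qquad
|\mu|+|\partial_t\mu|\le\epsilon v .
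\end{equation}
\end{prop}

\begin{proof}
The $G$-orthonormal coframe
\[
\omega_1=dt,\quad \omega_2=e^tdx,\quad \omega_3=ds,\quad \omega_4=e^s(dz+a\,dx)
\]
satisfies
\[
d\omega_1=d\omega_3=0,\quad d\omega_2=\omega_1\wedge\omega_2,\quad
d\omega_4=\omega_3\wedge\omega_4+\mu\,\omega_1\wedge\omega_2 .
\]
For a plane $\sigma$ with $G$-orthonormal basis $e_1,e_2$, set
\begin{align*}
p&=(\omega_1\wedge\omega_2)(e_1,e_2)^2+(\omega_3\wedge\omega_4)(e_1,e_2)^2\in[0,1],\\
q&=\tr_\sigma\bigl((\omega_3+b'\omega_1)^2+\omega_4^2\bigr)\in[0,3].
\end{align*}
If $q=0$, then $\sigma$ is the common kernel of $\omega_3+b'\omega_1$ and $\omega_4$. On this plane $\omega_1$ and $\omega_2$ are independent, so $p>0$. Now $p$ and $q$ are fixed continuous functions of $(\sigma,b')$ in the compact space $\mathrm{Gr}_2(\R^4)\times[0,1]$. Hence there is an absolute constant $\delta\in(0,1]$ with
\[
\max(p,q)\ge\delta .
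\]

The derivatives of $\mu$ along the dual frame are $\partial_t\mu,\,0,\,\mu,\,0$. By Cartan's structure equations, the curvature components of $G$ in this frame are therefore universal polynomials in $\mu$ and $\partial_t\mu$. For $\mu\equiv0$ they are those of $\HH^2\times\HH^2$, whose sectional curvature is $-p$. So, for an absolute constant $A>0$,
\begin{equation}\label{KG}
|K_G(\sigma)+p|\le A\bigl(|\mu|+|\partial_t\mu|\bigr)
\quad\text{whenever }|\mu|+|\partial_t\mu|\le1 .
\end{equation}
We take $\epsilon=\delta/(A+2)$.

The gradients of $s$ and $t$ are $\partial_s$ and $\partial_t$. Thus $\nabla^2s=\frac12\partial_sG=\omega_4^2$ and $\nabla^2t=\frac12\partial_tG=\omega_2^2+\mu\,\omega_2\omega_4$, which gives
\[
v^{-1}\nabla^2v=(\omega_3+b'\omega_1)^2+\omega_4^2+b'\omega_2^2
+b''\omega_1^2+b'\mu\,\omega_2\omega_4 .
\]
By \eqref{hyp}, the trace $h$ of this form on $\sigma$ satisfies $q-2\epsilon\le h\le5$. Formula \eqref{conf} reads
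\[
-K_g(\sigma)=-u^2K_G(\sigma)+uvh+v^2(1+b'^2).
\]
By \eqref{KG} we have $|K_G|\le2$, so the right side is at most $2u^2+5uv+2v^2=2+uv\le3$. In the other direction, \eqref{KG} and $u\le1$ give
\[
-K_g(\sigma)\ge u^2(p-A\epsilon v)+uv(q-2\epsilon)+v^2
\ge u^2p+uv(q-\delta)+v^2 .
\]
If $q\ge\delta$, this is at least $v^2$. Otherwise $p\ge\delta$, and it is at least $\delta u^2-\delta uv+v^2\ge\frac34v^2$.
\end{proof}

The next lemma makes the expanding end exactly warped. We identify $(0,1)\times M$ with $\R\times M$ by $r=\log(v/u)$, where $v$ is the first coordinate and $u=1-v$.

\begin{lem}\label{warp}
Let $M$ be a closed manifold, $g_M$ a metric on $M$, and $G$ a metric on $(0,1]\times M$. For all large $n$ there is a metric on $\R\times M$ that equals $u^{-2}G$ for $r\le n$, equals $dr^2+e^{2r}g_M$ for $r\ge2n$, and has curvature between two negative constants for $r\ge n$.
\end{lem}

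\begin{proof}
We have $dr^2+e^{2r}g_M=u^{-2}G'$, where $G'=v^{-2}dv^2+v^2g_M$ is also a metric on $(0,1]\times M$. Choose a smooth $\psi\colon\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put
\[
G_n=(1-\psi(r/n))\,G+\psi(r/n)\,G' .
\]
On the compact set $[\frac12,1]\times M$ these metrics are uniformly equivalent to $G$, independently of $n$. Cover this set by finitely many compact product charts with $u$ as a coordinate. For $r\ge n$ we have $u\le e^{-n}$, and $dr/du=-1/(uv)$. Hence the coordinate derivatives of $G_n$ satisfy
\[
u\,|\partial G_n|+u^2|\partial^2G_n|=O(1/n)\qquad\text{on }\{r\ge n\}.
\]
The curvature of $G_n$ is $O(|\partial^2G_n|+|\partial G_n|^2)$, and the Hessian of the coordinate $u$ is $O(|\partial G_n|)$. By \eqref{conf}, the curvature of $u^{-2}G_n$ on $\{r\ge n\}$ is $-|du|^2_{G_n}+O(1/n)$. Since $|du|_{G_n}$ lies between two positive constants independent of $n$, the metric $u^{-2}G_n$ works for large $n$.
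\end{proof}

\subsection{Proof of Theorem \ref{main}}

We need two standard facts.
\begin{enumerate}
\item[(i)] The interior of a piece has a complete metric $g_{hyp}+\theta_0^2$ of finite volume, where $g_{hyp}$ is pulled back from a hyperbolic metric on the base. In local coordinates $g_{hyp}=dt^2+e^{2t}dx^2$, and $\theta_0=dz$ (type $\HH^2\times\R$) or $\theta_0=dz+e^tdx$ (type $\widetilde{SL}_2$). The form $\theta_0$ is globally defined up to sign. The second type is needed only for closed pieces.
\item[(ii)] A diffeomorphism between flat tori, or between flat Klein bottles, is isotopic to an affine map.
\end{enumerate}
For (i) see \cite[\S4 and Theorem 5.3]{S}. If the piece has boundary, apply that theorem to its double, which has Euler number zero; then keep $\theta_0$ and use a cusped hyperbolic metric on the base. Fact (ii) follows from Bieberbach's theorem and \cite{E}.

\medskip
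\noindent\emph{Step 1. The gluing maps.}
Choose a presentation $M=P/\iota$ with as few components of $\partial P$ as possible. Let $\hat P$ be the complete manifold given by (i), and view $P$ as a truncation of $\hat P$. If $\partial P$ is empty, the rest of this step is vacuous.

The cusps of $\hat P$ are products of half-lines with the components of $\partial P$, with metric $dt^2+e^{2t}dx^2+dz^2$ and $t\to-\infty$. Here $dx$ and $dz$ are parallel forms on the flat surface $\partial P$, each defined up to sign, and $dx$ vanishes on the fibers.

We may assume that $\iota$ is affine, as it already is in the setting of \cite{FS}. Indeed, lift a flat metric from $\partial P/\iota$ to $\partial P$. By (ii), some $\phi$ isotopic to the identity is affine from the original flat structure to the lifted one. Then $\phi^{-1}\iota\phi$ is affine, and it gives the same manifold because $\phi$ extends over $P$.

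Now $dy:=\iota^*dx$ is parallel, so on each component $T$ of $\partial P$ it is locally $m\,dz+k\,dx$ with constants $m$ and $k$. If $m=0$, then $\iota|_T$ sends fibers to fibers. Performing this one gluing would produce a Seifert fibered space, again with a base of negative Euler characteristic, since closed $1$-orbifolds have Euler characteristic zero. This contradicts minimality, so $m\ne0$.

Replacing $(t,x)$ by $(t-\log c,\,cx)$ in the cusp of $\iota(T)$ multiplies $m$ on $T$ by $c$, and changes $m$ on no other component. We can therefore arrange $|m|=1$ everywhere. With a suitable local choice of sign,
\begin{equation}\label{swap}
dy=dz+k\,dx,\qquad \iota^*(dx^2)=dy^2,\qquad \iota^*(dy^2)=dx^2 .
\end{equation}

\medskip
\noindent\emph{Step 2. The metric on $\hat P\times\R$.}
Fix $t_0$ such that $(-\infty,t_0]\times\partial P$ lies in the interior of the cusps. Choose $t_1<t_0$ and a smooth function $\beta(t)$ with
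\[
0\le\beta'\le1,\qquad |\beta''|\le\epsilon,\qquad
\beta(t)=t\ \ (t\le t_1),\qquad \beta'(t)=0\ \ (t\ge t_0).
\]
Regard $\beta$ as a function on $\hat P$, constant outside the cusps. Put
\[
\theta=(1-\beta')\,dz+\beta'\,dy=dz+k\beta'(t)\,dx
\]
in the cusps, and $\theta=\theta_0$ elsewhere. This form is smooth and defined up to sign. If $\partial P$ is empty, take $\beta=0$ and $\theta=\theta_0$. For a constant $L>0$, define on $\hat P\times\R$
\[
G=g_{hyp}+ds^2+e^{2s}\theta^2,\qquad v=e^{L+s+\beta}.
\]

Locally this is the model \eqref{model}, with $b=L+\beta$ and with $a=k\beta'$, $0$ or $e^t$. The quotient $(|\mu|+|\partial_t\mu|)/v$ is $e^{-L}$ times a bounded function independent of $L$. Indeed, in the three cases $\mu$ is $k\beta''e^{s-t}$, $0$ or $e^s$; in the first $\beta''$ has compact support, and in the last $\beta=0$.

Fix $L$ so large that this quotient is at most $\epsilon$ and, if there are cusps, $-L/2<t_1$. Then \eqref{hyp} holds wherever $v<1$.

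\medskip
\noindent\emph{Step 3. Gluing.}
On the open set $U=(-\infty,t_1)\times\partial P\times(-\infty,t_1)$, with coordinates $(t,w,s)$, we have
\[
G=dt^2+e^{2t}dx^2+ds^2+e^{2s}dy^2,\qquad v=e^{L+s+t}.
\]
By \eqref{swap}, the free involution $I(t,w,s)=(s,\iota(w),t)$ of $U$ preserves $G$ and $v$. Let
\[
Y=\{s\le\beta,\ v\le1\}\subset\hat P\times\R,\qquad S=Y\cap\{s=\beta\}.
\]
On $S$ we have $\beta\le-L/2$, so $S\subset U\cap\{s=t\}$. (If there are no cusps, $S$ is empty.)

Let $X$ be obtained from $Y$ by identifying the points of $S$ under $I$. Since $I$ exchanges $\{s<t\}$ and $\{s>t\}$, the space $X$ is the union of the two open subsets
\[
Y\setminus S\qquad\text{and}\qquad (U\cap\{v\le1\})/I .
\]
Thus $X$ is a smooth manifold with boundary $\{v=1\}$. Both $G$ and $v$ descend smoothly to $X$, with the same local form as before.

The set $Y\cap\{v=1\}$ is the graph of $s=-L-\beta$ over $\{\beta\ge-L/2\}\cong P$, and $I$ acts on its boundary as $\iota$. Hence $\partial X\cong M$.

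The function $v\colon X\to(0,1]$ has no critical points. It is also proper: on $Y\cap\{v\ge c\}$ we have $L+2\beta\ge\log c$, which confines the point of $\hat P$ to a compact set, and then $s=\log v-L-\beta$ is bounded. The normalized gradient flow of $v$ therefore identifies $X$ with $(0,1]\times M$, with $v$ as the first coordinate.

\medskip
\noindent\emph{Step 4. Conclusion.}
By Proposition \ref{local}, the metric $g=(1-v)^{-2}G$ on the interior $\R\times M$ of $X$ satisfies $-3\le K<0$. Modify it on $\{r\ge n\}$ by Lemma \ref{warp}. The new metric satisfies $C\le K<0$ for some $C$, and equals $dr^2+e^{2r}g_M$ for $r\ge2n$.

For this metric, $|dr|=|dv|_G/v\le\sqrt2$ on $\{r\le n\}$, and $|dr|=1$ on $\{r\ge2n\}$. So the proper function $r$ has bounded gradient, and the metric is complete.

Finally, $g\le4G$ on $\{r\le0\}=\{v\le\frac12\}$. The volume element of $G$ is $e^s\,ds\,d\mathrm{vol}_{\hat P}$, and $s\le\max\beta$ on $Y$. Hence
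\[
\mathrm{vol}\bigl((-\infty,0]\times M\bigr)\le16\,e^{\max\beta}\,\mathrm{vol}(\hat P)<\infty .
\]
This proves Theorem \ref{main}. \qed

\section{Questions}

The higher-dimensional theorems of \cite{FS} are not treated here. Step 3 depends on the fact that the fiber directions of two adjacent pieces are complementary in their common boundary. In dimension $3$ this can always be arranged, but for torus fibers in higher dimensions it may fail. Is there a similarly explicit conformal model in that case?

\end{document}
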